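\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{thm}{section}
\DeclareMathOperator{\mincr}{mincr}

\begin{document}
\title[Quarter-integral packings of prescribed homotopy]{Quarter-integral packings of paths and cycles of prescribed homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Schrijver, a cut condition characterizes the existence of fractional packings of paths and cycles of prescribed homotopy in a graph on a surface. We determine the denominators that are needed. On every compact oriented surface with non-empty boundary, in particular in the plane with any number of holes, the cut condition implies the existence of a quarter-integral packing. Under the parity condition there is a half-integral one. Both statements are optimal already for two paths and three holes. On closed surfaces of genus at least two we prove the same bounds provided that one cut is tight. The packings are given by an explicit formula on the universal covering.
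\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Let $S$ be a compact connected oriented surface. Let $G=(V,E)$ be a finite graph embedded in $S$ with $G\cap\partial S\subseteq V$, and let $c:E\rightarrow\mathbb{Z}_{\geq 0}$ be a capacity function. All embeddings and curves are piecewise smooth. Let $C_1,\dotsc,C_k$ be curves on $S$ with demands $d_1,\dotsc,d_k\in\mathbb{Z}_{>0}$. Each $C_i$ is either a path with end points in $V\cap\partial S$ or a primitive closed curve, i.e.~one that is neither contractible nor homotopic to a proper power. The curves may cross themselves and each other. Homotopies of paths fix the end points, and homotopies of closed curves are free.

For $n\geq 1$, a \emph{$\frac1n$-integral packing} consists of $nd_i$ walks in $G$ homotopic to $C_i$, for each $i$, which altogether traverse each edge $e$ at most $nc(e)$ times. The walks need not be distinct. For $n=1,2,4$ we speak of integral, half-integral and quarter-integral packings.

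A \emph{test curve} is a curve $D$ that avoids $V$ and meets the edges in finitely many transversal crossings. We require it to be a path with end points on $\partial S$ if $\partial S\neq\emptyset$, and a closed curve otherwise. Let $c(D)$ be the sum of the capacities of the edges crossed by $D$, counted with multiplicity. Let
$$d(D)=\sum_i d_i\mincr(C_i,D),$$
where $\mincr(C,D)$ is the least number of crossings of two transversal curves homotopic to $C$ and $D$. The \emph{cut condition} requires $c(D)\geq d(D)$ for all test curves $D$. It is clearly necessary for the existence of a $\frac1n$-integral packing. The \emph{parity condition} requires $c(D)\equiv d(D)\pmod 2$ for all test curves $D$.

The packing problem goes back to a question of Mehlhorn on the design of integrated circuits, where $G$ is a planar graph and $S$ is a sphere with holes. In \cite{Sch1} Schrijver proves, for closed orientable surfaces and for paths in the plane with holes, that the cut condition implies the existence of a $\frac1n$-integral packing for some $n$. See also \cite{Sch3}, and \cite{GS} for a second proof. These arguments rely on linear programming duality, and the resulting $n$ depends on the graph and the curves. We address the problem of whether $n$ can be chosen independently of these data, and what its least value is.

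\subsection{Surfaces with boundary}
Bounds on $n$ have been known in those cases where the cut condition and a parity condition already imply the existence of an integral packing. For paths in the disc this is the theorem of Okamura and Seymour \cite{OS}. For paths in the annulus it was conjectured by Mehlhorn and proved by van Hoesel and Schrijver \cite{HS}. Frank and Schrijver \cite{FS} treat the torus. Extending results of Kaufmann and Mehlhorn on grids, Schrijver \cite{Sch2} treats planar graphs that are unions of line segments ending in the holes. In general, integral packings need not exist under these conditions, compare \cite{Sch3}. To our knowledge no uniform bound on $n$ was known even for planar graphs with three holes. Our main result is the following theorem, which is proved in Section \ref{secconstr}.

\begin{thm}\label{thmmain}
Assume that $\partial S\neq\emptyset$ and that the cut condition holds.
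\begin{enumerate}
\item If the parity condition holds, then there is a half-integral packing.
\item There always is a quarter-integral packing.
\end{enumerate}
\end{thm}

The proof does not use Schrijver's theorem. Thus it also gives a new proof of the existence of fractional packings on these surfaces. In Section \ref{secopt} we show that neither denominator can be improved.

\begin{thm}\label{thmopt}
Let $S$ be a sphere with three holes. There are a graph in $S$ with integral capacities and two paths of demand $1$ such that a $\frac1n$-integral packing exists if and only if $4$ divides $n$. After doubling capacities and demands, the cut condition and the parity condition hold, but there is no integral packing.
\end{thm}

By \cite{OS} and \cite{HS} there is no such example with fewer holes.

\begin{remark}
The restriction to primitive closed curves is needed. Let $G$ consist of $m$ disjoint concentric circles of capacity $1$ in an annulus, and let $C_1$ be the $m$th power of the core, with demand $1$. Then a $\frac1n$-integral packing exists if and only if $m$ divides $n$.
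\end{remark}

\subsection{Closed surfaces}
We call a closed test curve $D$ \emph{tight} if it is not contractible and $c(D)=d(D)$. In Section \ref{secclosed} we show that a tight curve can take over the role of the boundary.

\begin{thm}\label{thmclosed}
Let $S$ be closed and of genus at least $2$. Assume that the cut condition holds and that there is a tight test curve. Then both assertions of Theorem \ref{thmmain} hold.
\end{thm}

The tight curve need not be simple. We do not know whether the assertions remain true on closed surfaces when no curve is tight.

\subsection{Potentials}
Let us describe the construction. On the universal covering of $S$ the capacities define a distance $\rho$. The lifts of the $C_i$ define a second distance $\delta$ between boundary points, and the cut condition implies $\delta\leq\rho$. For a point $x$ and a boundary point $\xi$ we consider
\begin{equation}\label{eqh}
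h(x,\xi)=\max_{y}\bigl(\delta(y,\xi)-\rho(y,x)\bigr),
\end{equation}
where $y$ runs through the boundary. This is the smallest $\rho$-Lipschitz extension of $\delta(\cdot,\xi)$, as in \cite{McS}. When $\xi$ passes an end of a lifted curve, the jump of $h(\cdot,\xi)$ defines an integral flow which routes that curve. As \eqref{eqh} involves no choices, these flows descend to $S$. Every curve has two ends and is therefore routed twice.

For metrics on a disc, the function \eqref{eqh} is used by Ivanov \cite{Iv1}, \cite{Iv2} to prove lower bounds for filling areas. He shows that its differentials are cyclically ordered, and Lemma \ref{lemunimodal} is a combinatorial counterpart of that property. Here it serves to bound the load of each edge.

\section{Curves in the universal covering}\label{secnot}

This section fixes notation and recalls some standard facts on surfaces, for which we refer to \cite{Bea} and \cite{FM}, Chapter 1. From now on $S$ is neither a sphere nor a torus.

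\subsection{}\label{sec21}
Let $\widetilde S$ be the universal covering of $S$, let $\Gamma$ be the group of deck transformations, and let $\widetilde G$ be the inverse image of $G$. We compactify $\widetilde S$ to a closed disc $\Delta$ on which $\Gamma$ acts by orientation preserving homeomorphisms. If $S$ is a disc, then $\Delta=S$. If $S$ is an annulus, we add the two ends of the strip $\widetilde S$. Otherwise we choose a hyperbolic metric on $S$ with geodesic boundary, and $\Delta$ is the closure of the convex set $\widetilde S$ in the compactified hyperbolic plane. We orient the circle $\partial\Delta$ so that $\Delta$ lies to its left.

Each $\gamma\in\Gamma\setminus\{1\}$ has exactly two fixed points in $\Delta$, an attracting one $\gamma^+$ and a repelling one $\gamma^-$. They lie in $\partial\Delta\setminus\widetilde S$ and belong to different $\Gamma$-orbits. The stabilizer of either of them is the maximal cyclic subgroup containing $\gamma$.

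Let $X=\widetilde S\setminus\widetilde G$ and $Y=X\cap\partial\widetilde S$. If $\partial S\neq\emptyset$, then $Y$ is dense in $\partial\Delta$.

\subsection{}\label{sec22}
A path in $\widetilde S$ is called admissible if its end points are in $X$, if it avoids the vertices, and if it meets the edges in finitely many transversal crossings. Its cost is the total capacity of these crossings. For $x,x'\in X$ let $\rho(x,x')$ be the least cost of an admissible path from $x$ to $x'$. Then $\rho$ is a $\Gamma$-invariant pseudometric with integral values.

If a cheapest path from $y$ to $x$ meets a cheapest path from $y'$ to $x'$, then
\begin{equation}\label{eqexch}
\rho(y,x')+\rho(y',x)\leq\rho(y,x)+\rho(y',x').
\end{equation}
Indeed, we may exchange the final parts of the two paths at a common point. If this point lies on an edge, each new path either crosses the edge there once or can be pushed off it.

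\subsection{}\label{sec23}
We may discard those paths $C_i$ that are homotopic to a constant path. If two closed curves $C_i$ and $C_j$ are homotopic up to orientation, we keep one of them and add the demands.

A \emph{line} is a lift $\ell$ of some $C_i$ to $\widetilde S$, and its weight is $w(\ell)=d_i$. If $C_i$ is a path, the \emph{ends} of $\ell$ are its end points. They are two distinct vertices on $\partial\widetilde S$. If $C_i$ is closed, we mean a bi-infinite lift and call $\ell$ \emph{periodic}. Its stabilizer is a maximal cyclic subgroup $\langle\gamma\rangle$, and its ends are $\gamma^+$ and $\gamma^-$. By Section \ref{sec21}, an end of a periodic line is not an end of any other line.

The ends of $\ell$ divide $\partial\Delta$ into two open arcs, the sides of $\ell$. For two points $a,b$ of these arcs let $\delta_\ell(a,b)=1$ if they lie on different sides, and $\delta_\ell(a,b)=0$ otherwise. In the first case we say that $\ell$ separates them. If $s$ is the indicator function of one side, then
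\begin{equation}\label{eqfour}
\delta_\ell(y,\xi)+\delta_\ell(y',\xi')-\delta_\ell(y,\xi')-\delta_\ell(y',\xi)=2\bigl(s(y)-s(y')\bigr)\bigl(s(\xi')-s(\xi)\bigr).
\end{equation}
This is positive only if $\ell$ separates $\{y,\xi'\}$ from $\{y',\xi\}$.

\subsection{}\label{sec24}
For $y,y'\in Y$ let $\delta(y,y')=\sum_\ell w(\ell)\delta_\ell(y,y')$. Let $D$ be a test curve having a lift $\widetilde D$ from $y$ to $y'$. The crossings of $D$ with $C_i$ correspond to the crossings of $\widetilde D$ with the lifts of $C_i$. A line that is transversal to $\widetilde D$ crosses it an odd number of times if and only if it separates $y$ from $y'$. Homotopies do not move the ends of lines. Hence
\begin{equation}\label{eqdelta}
\delta(y,y')\leq d(D)\qquad\text{and}\qquad\delta(y,y')\equiv d(D)\pmod 2.
\end{equation}
In particular, $\delta$ is finite. It is a $\Gamma$-invariant pseudometric on $Y$. If $\xi\in\partial\Delta$ is not an end of a line, we put
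\begin{equation}\label{eqbeta}
\beta(y,y';\xi)=\sum_\ell w(\ell)\bigl(\delta_\ell(y,\xi)-\delta_\ell(y',\xi)\bigr).
\end{equation}
Only the finitely many lines separating $y$ from $y'$ contribute. Such a line contributes $w(\ell)$ if $\xi$ is on the side of $y'$, and $-w(\ell)$ if $\xi$ is on the side of $y$.

\section{Potentials and packings}\label{secpot}

In this section $S$ may be closed or have a boundary. We fix a dense $\Gamma$-invariant subset $\Xi\subseteq\partial\Delta$ which contains no end of a line.

A function $f:\Xi\rightarrow\mathbb{Z}$ is called \emph{unimodal} if there are no four points $\xi_1,\dotsc,\xi_4\in\Xi$, in this cyclic order, with
\begin{equation}\label{eqalt}
\min\{f(\xi_1),f(\xi_3)\}>\max\{f(\xi_2),f(\xi_4)\}.
\end{equation}

\begin{lemma}\label{lemvar}
Let $f$ be unimodal with $|f|\leq r$ for some integer $r$. Then $f$ has one-sided limits $f(p-)$ and $f(p+)$ at every $p\in\partial\Delta$, and
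$$\sum_{p\in\partial\Delta}|f(p+)-f(p-)|\leq 4r.$$
\end{lemma}
\begin{proof}
By unimodality, each set $\{f\geq t\}$ is the intersection of $\Xi$ with a connected subset of $\partial\Delta$. Its indicator function therefore has one-sided limits and at most two jumps. Now $f+r$ is the sum of these indicator functions for the $2r$ integers $t$ with $-r<t\leq r$.
\end{proof}

For a function $h:X\times\Xi\rightarrow\mathbb{Z}$ and $x,x'\in X$ we write $f_{x,x'}=h(x,\cdot)-h(x',\cdot)$. If this function is bounded and unimodal, let
$$j_p(x,x')=\tfrac12\bigl(f_{x,x'}(p+)-f_{x,x'}(p-)\bigr).$$

\begin{definition}\label{defpot}
We call $h$ a \emph{potential} if it has the following properties.
\begin{enumerate}
\item[a)] Each $f_{x,x'}$ is constant modulo $2$ and satisfies $|f_{x,x'}|\leq\rho(x,x')$.
\item[b)] $f_{gx,gx'}(g\xi)=f_{x,x'}(\xi)$ for all $g\in\Gamma$.
\item[c)] Each $f_{x,x'}$ is unimodal.
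\item[d)] $f_{y,y'}=\beta(y,y';\cdot)$ for all $y,y'\in Y$.
\item[e)] Let $p$ be an end of a periodic line $\ell$. Then there are sequences $(x_n)$ and $(x_n')$ in $X$ which converge to points of $\partial\Delta\setminus\widetilde G$ on different sides of $\ell$, and which satisfy $|j_p(x_n,x_n')|=w(\ell)$ for all large $n$.
\end{enumerate}
\end{definition}

\begin{prop}\label{proppot}
If there is a potential, then there is a half-integral packing.
\end{prop}
\begin{proof}
By a), the numbers $j_p(x,x')$ are integers that only depend on the components of $X$ containing $x$ and $x'$. They satisfy $j_p(x,x')+j_p(x',x'')=j_p(x,x'')$. For an oriented edge $e$ of $\widetilde G$ choose points $x,x'\in X$ immediately to the left and to the right of $e$, and let
$$\varphi_p(e)=j_p(x,x').$$
Reversing $e$ changes the sign, so we may regard $\varphi_p$ as an integral flow on $\widetilde G$. By b) we have $\varphi_{gp}(ge)=\varphi_p(e)$. Since $\rho(x,x')\leq c(e)$, Lemma \ref{lemvar} gives
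\begin{equation}\label{eqload}
\sum_{p\in\partial\Delta}|\varphi_p(e)|\leq 2c(e).
\end{equation}

Let $\Gamma_p$ be the stabilizer of $p$. Then $\varphi_p$ descends to a flow $\bar\varphi_p$ on $\Gamma_p\backslash\widetilde G$. Let $\tilde e$ be a lift of an edge $e\in E$. The sum of $|\bar\varphi_p|$ over the edges above $e$ is
\begin{equation}\label{eqorbit}
\sum_{g\in\Gamma_p\backslash\Gamma}|\varphi_p(g\tilde e)|=\sum_{q\in\Gamma p}|\varphi_q(\tilde e)|.
\end{equation}
By \eqref{eqload} this is finite, so $\bar\varphi_p$ has finite support. We can thus decompose it into directed paths from sources to sinks and directed circuits, which together use each edge exactly as often as $|\bar\varphi_p|$ prescribes.

Next we compute the net outflow of $\varphi_p$ at a vertex $v$ of $\widetilde G$. The sum over the edges leaving $v$ telescopes. It is $0$ if $v\notin\partial\widetilde S$. If $v\in\partial\widetilde S$, it equals $j_p(y^-,y^+)$, where $y^-,y^+\in Y$ lie immediately before and after $v$. The lines separating $y^-$ from $y^+$ are those with an end at $v$. Let $\ell$ be one of them, with second end $v'$. Its contribution to $\beta(y^-,y^+;\cdot)$ jumps by $2w(\ell)$ at $v$ and by $-2w(\ell)$ at $v'$. By d) we conclude the following. If $v=p$, the net outflow at $v$ is the total weight of the lines ending at $p$. If $v\neq p$, the net inflow at $v$ is the total weight of the lines with ends $p$ and $v$.

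Now let $p$ be an end of a line. We distinguish two cases.

\noindent\emph{Case 1: $p$ is a vertex.}
Then $\Gamma_p=1$, and $p$ is the only source of $\varphi_p$. For each line $\ell$ ending at $p$, the decomposition provides $w(\ell)$ paths from $p$ to the other end of $\ell$. If $\ell$ lifts $C_i$, their suitably oriented images in $G$ are homotopic to $C_i$, because $\widetilde S$ is simply connected.

\noindent\emph{Case 2: $p$ is an end of a periodic line $\ell$.}
Let $\ell$ be a lift of $C_i$ and let $\Gamma_p=\langle\gamma\rangle$. No line joins $p$ to a vertex. Hence $\bar\varphi_p$ is a circulation, and the decomposition consists of circuits. These are simple closed curves in the surface $\Gamma_p\backslash\widetilde S$, whose interior is an open annulus. So each of them represents $\gamma^\varepsilon$ for some $\varepsilon\in\{0,1,-1\}$. Its inverse image in $\widetilde S$ is a union of closed curves if $\varepsilon=0$, and otherwise an arc joining $\gamma^-$ and $\gamma^+$, directed according to $\varepsilon$.

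Choose $x_n$ and $x_n'$ as in e). Outside $\widetilde S$, the support of $\varphi_p$ accumulates only at $\gamma^\pm$. For large $n$ we can therefore extend an admissible path from $x_n$ to $x_n'$ to a path between the two sides of $\ell$ in $\partial\Delta$ without further crossings with this support. The algebraic intersection number of this path with $\varphi_p$ is $\pm j_p(x_n,x_n')=\pm w(\ell)$. Up to sign it is also the sum of the exponents $\varepsilon$ of all circuits. Hence at least $w(\ell)$ circuits have $\varepsilon\neq0$. We choose $w(\ell)$ of them. Their suitably oriented images in $G$ are homotopic to $C_i$.

Finally, let $p$ run through representatives of the $\Gamma$-orbits of ends of lines. For each $i$, the pairs consisting of a lift of $C_i$ and one of its ends form exactly two orbits. Thus we obtain $2d_i$ walks homotopic to $C_i$. By \eqref{eqorbit} and \eqref{eqload}, all of these walks together traverse each edge $e$ at most $2c(e)$ times.
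\end{proof}

\section{Construction of a potential}\label{secconstr}

In this section we assume that $\partial S\neq\emptyset$ and that the cut condition and the parity condition hold. An admissible path between points of $Y$ projects to a test curve. So \eqref{eqdelta} shows that
\begin{equation}\label{eqcut}
\delta(y,y')\leq\rho(y,y')\qquad\text{for all }y,y'\in Y,
\end{equation}
and that the cost of every admissible path from $y$ to $y'$ is congruent to $\delta(y,y')$ modulo $2$. We take $\Xi=Y$ and define
$$h(x,\xi)=\max_{y\in Y}\bigl(\delta(y,\xi)-\rho(y,x)\bigr).$$
By \eqref{eqcut} the integers on the right are at most $\rho(x,\xi)$, so the maximum exists.

\begin{lemma}\label{lemunimodal}
For all $x,x'\in X$ the function $f=f_{x,x'}$ is unimodal.
\end{lemma}
\begin{proof}
Assume that $\xi_1,\dotsc,\xi_4$ satisfy \eqref{eqalt}. Let $x_i=x$ for odd $i$ and $x_i=x'$ for even $i$. If $i$ and $j$ have different parity, then \eqref{eqalt} implies
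\begin{equation}\label{eqstrict}
h(x_i,\xi_i)+h(x_j,\xi_j)>h(x_i,\xi_j)+h(x_j,\xi_i).
\end{equation}
Choose $y_i\in Y$ with $h(x_i,\xi_i)=\delta(y_i,\xi_i)-\rho(y_i,x_i)$. We bound the right hand side of \eqref{eqstrict} from below in two ways. Using $y_i$ for the first term and $y_j$ for the second one we get
\begin{equation}\label{eqA}
\delta(y_i,\xi_i)+\delta(y_j,\xi_j)>\delta(y_i,\xi_j)+\delta(y_j,\xi_i).
\end{equation}
Using $y_j$ for the first term and $y_i$ for the second one we get
\begin{equation}\label{eqB}
\rho(y_i,x_i)+\rho(y_j,x_j)<\rho(y_i,x_j)+\rho(y_j,x_i).
\end{equation}

\emph{Claim.} The points $y_1,\dotsc,y_4$ are distinct and lie in this cyclic order.

We identify $\partial\Delta$ with $\mathbb{R}/\mathbb{Z}$ and choose representatives with $\xi_1<\dotsb<\xi_4<\xi_5=\xi_1+1$ and $\xi_i\leq y_i<\xi_i+1$, where $y_5=y_1+1$. Let $1\leq i\leq4$ and $j=i+1$. By \eqref{eqA} and \eqref{eqfour}, some line separates $\{y_i,\xi_j\}$ from $\{y_j,\xi_i\}$. If $y_j\leq y_i$, then
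$$\xi_i<\xi_j\leq y_j\leq y_i<\xi_i+1.$$
These four points would then lie alternately on the two sides of that line, which is impossible as the sides are arcs. Hence $y_1<y_2<y_3<y_4<y_1+1$, as claimed.

Let $P_i$ be a cheapest path from $y_i$ to $x_i$. Then $P_1\cup P_3$ joins $y_1$ to $y_3$ in the disc $\Delta$, and $P_2\cup P_4$ joins $y_2$ to $y_4$. By the claim the two sets meet. So $P_i$ meets $P_j$ for some odd $i$ and even $j$. Now \eqref{eqexch} contradicts \eqref{eqB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
For (1) it suffices by Proposition \ref{proppot} to show that $h$ is a potential. The inequality in a) follows from the triangle inequality for $\rho$. Let $y,\xi\in Y$ and $x\in X$. Concatenating cheapest paths from $y$ to $x$ and from $x$ to $\xi$, we see that $\delta(y,\xi)\equiv\rho(y,x)+\rho(x,\xi)$ modulo $2$. Thus $h(x,\xi)\equiv\rho(x,\xi)$. A closed admissible path based at $\xi$ has even cost, so
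$$f_{x,x'}(\xi)\equiv\rho(x,\xi)+\rho(x',\xi)\equiv\rho(x,x')\pmod 2.$$
This proves a). Property b) holds because $Y$, $\delta$ and $\rho$ are $\Gamma$-invariant, and c) is Lemma \ref{lemunimodal}.

For $y,y'\in Y$ we have $\delta(y',\xi)-\rho(y',y)\leq\delta(y',\xi)-\delta(y',y)\leq\delta(y,\xi)$ by \eqref{eqcut}, with equality for $y'=y$. Hence $h(y,\xi)=\delta(y,\xi)$, which gives d). For e) we take constant sequences $y,y'\in Y$ on different sides of $\ell$. As $\ell$ is the only line ending at $p$, the function $\beta(y,y';\cdot)$ jumps by $\pm2w(\ell)$ at $p$.

For (2) we double all capacities and demands. This preserves the cut condition, and the parity condition becomes trivially true. A half-integral packing for the doubled data is a quarter-integral packing for the original ones.
\end{proof}

\section{Closed surfaces with a tight curve}\label{secclosed}

Let $S$ be closed and of genus at least $2$, so that $\widetilde S$ is the hyperbolic plane. We assume the cut condition and the parity condition, and we fix a tight test curve $D$. The ends of the lifts of $D$ will replace the boundary points in \eqref{eqh}.

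We may assume that the $C_i$ are geodesics. Then each line bounds two half-planes, and $\delta_\ell$ is defined for all points of $\Delta$ outside the closure of $\ell$. After a small perturbation of $D$ we can choose a point $o\in X$ which lies on a lift $\widetilde D$ of $D$ and on no line. Let $\gamma\in\Gamma$ be such that one period of $\widetilde D$ leads from $o$ to $\gamma o$. For $y,y'\in\Gamma o$ we define $\delta(y,y')$ and $\beta(y,y';\xi)$ by the formulas of Section \ref{sec24}. The sums are finite, and \eqref{eqfour} remains valid.

For $g\in\Gamma\setminus\{1\}$ let $m(g)$ be the total weight of the lines crossing the axis of $g$, counted modulo $\langle g\rangle$. As geodesics minimize crossing numbers, $m(g)=d(D')$ for each test curve $D'$ in the class of $g$. Hence
\begin{equation}\label{eqm}
m(g)\leq\rho(o,go)\qquad\text{and}\qquad m(\gamma)=c(D).
\end{equation}
The parity of a number of transversal crossings is a homotopy invariant. So by the parity condition every admissible path from $o$ to $go$ has cost congruent to $\delta(o,go)$ modulo $2$, including for $g=1$.

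\begin{lemma}\label{lembound}
The function $g\mapsto\delta(o,go)-\rho(o,go)$ on $\Gamma$ is bounded above.
\end{lemma}
\begin{proof}
Assume that it tends to infinity along a sequence $(g_n)$. Passing to a subsequence, $g_no$ and $g_n^{-1}o$ converge to points $\eta,\eta'\in\partial\Delta$. Replacing each $g_n$ by $g_na$ for a fixed $a\in\Gamma$ changes the function by a bounded amount, keeps $\eta$, and replaces $\eta'$ by $a^{-1}\eta'$. So we may assume that $\eta\neq\eta'$. Then $g_n^+\rightarrow\eta$ and $g_n^-\rightarrow\eta'$. Thus there is a closed ball $U$ around $o$ which contains a point $z_n$ of the axis of $g_n$ for all large $n$.

A line separating $o$ from $g_no$ meets $U$ or $g_nU$, or it crosses the axis between $z_n$ and $g_nz_n$. If $N$ is the total weight of the lines meeting $U$, we obtain $\delta(o,g_no)\leq m(g_n)+2N\leq\rho(o,g_no)+2N$, a contradiction.
\end{proof}

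Let $\Xi$ be the set of points of $\partial\Delta$ that are neither ends of lines nor in $\Gamma\gamma^+$.

\begin{lemma}\label{lemlimit}
Let $g\in\Gamma$, $x\in X$ and $\xi\in\Xi$. Then the sequences
$$\beta(g\gamma^no,o;\xi)-nc(D)\qquad\text{and}\qquad nc(D)-\rho(g\gamma^no,x)$$
are constant for large $n$. The limit of the first one is a locally constant function of $\xi\in\Xi$.
\end{lemma}
\begin{proof}
We have
$$\beta(g\gamma^{n+1}o,o;\xi)-\beta(g\gamma^no,o;\xi)=\beta(\gamma o,o;\gamma^{-n}g^{-1}\xi),$$
and $\gamma^{-n}g^{-1}\xi$ tends to $\gamma^-$, locally uniformly in $\xi$. The only line that can end at $\gamma^\pm$ is the axis of $\gamma$, and the axis does not separate $o$ from $\gamma o$. For large $n$ the right hand side is therefore equal to
$$\sum_{\ell}w(\ell)\bigl(\delta_\ell(\gamma o,\gamma^-)-\delta_\ell(o,\gamma^-)\bigr),$$
where the axis is omitted from the sum. The sum over the $\langle\gamma\rangle$-orbit of a line $\ell$ telescopes to $w(\ell)\delta_\ell(\gamma^+,\gamma^-)$. Hence the total is $m(\gamma)=c(D)$. Each term of the first sequence is locally constant on $\Xi$, so both assertions on this sequence follow.

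The second sequence is non-decreasing, since one period of $g\widetilde D$ has cost $c(D)$. The sum of the two sequences is at most
\begin{equation}\label{equpper}
\delta(o,g\gamma^no)-\rho(o,g\gamma^no)+\rho(o,x).
\end{equation}
By Lemma \ref{lembound} the second sequence is thus bounded above. As it consists of integers, it is eventually constant.
\end{proof}

The bound for \eqref{equpper} does not depend on $g$ or $\xi$. So we can define
$$h(x,\xi)=\max_{g\in\Gamma}\ \lim_{n\rightarrow\infty}\bigl(\beta(g\gamma^no,o;\xi)-\rho(g\gamma^no,x)\bigr).$$

\begin{proof}[Proof of Theorem \ref{thmclosed}]
Doubling capacities and demands preserves tightness. As before it is thus enough to show, under the parity condition, that $h$ is a potential.

The inequality in a) is again the triangle inequality. For $y\in\Gamma o$ we have $\beta(y,o;\xi)\equiv\delta(y,o)\equiv\rho(y,x)+\rho(x,o)$ modulo $2$. Hence $h(x,\xi)\equiv\rho(x,o)$, and a) follows. From the definition we obtain
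\begin{equation}\label{eqequiv}
h(gx,\xi)=h(x,g^{-1}\xi)+\beta(go,o;\xi)
\end{equation}
for all $g\in\Gamma$, which implies b). Condition d) is empty.

For c) we follow the proof of Lemma \ref{lemunimodal} and use its notation $\xi_i$, $x_i$. Let $g_i$ attain the maximum for $h(x_i,\xi_i)$, and let $y_{i,n}=g_i\gamma^no$ and $\eta_i=g_i\gamma^+$. Let $i$ and $j$ have different parity. For all large $n$, the two estimates of \eqref{eqstrict} show that \eqref{eqB} holds for $y_{i,n}$ and $y_{j,n}$, and that some line $\ell_n$ separates $\{y_{i,n},\xi_j\}$ from $\{y_{j,n},\xi_i\}$.

We claim that the $\eta_i$ are distinct and in cyclic order. Choose real representatives as before, with $\xi_i<\eta_i<\xi_i+1$, and let $j=i+1$. If $\eta_j<\eta_i$, then the geodesic from $\eta_i$ to $\xi_j$ crosses the one from $\eta_j$ to $\xi_i$. For large $n$ the geodesic ray from $y_{i,n}$ to $\xi_j$ then meets the one from $y_{j,n}$ to $\xi_i$. But these rays lie in different half-planes bounded by $\ell_n$, a contradiction. If $\eta_j=\eta_i$, then $r=g_i^{-1}g_j$ commutes with $\gamma$ and preserves each side of its axis. So $\ell_n$ is the image under $g_i\gamma^n$ of one of the finitely many lines separating $o$ from $ro$, none of which ends at $\gamma^-$. Thus both ends of $\ell_n$ tend to $\eta_i$, and for large $n$ it cannot separate $\xi_i$ from $\xi_j$. This proves the claim.

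Fix a large $n_0$. Let $P_i$ consist of a cheapest path from $x_i$ to $y_{i,n_0}$, followed by the part of $g_i\widetilde D$ leading from there to $\eta_i$. By Lemma \ref{lemlimit}, the initial part of $P_i$ up to $y_{i,n}$ is a cheapest path for each $n\geq n_0$. By the claim, $P_i$ meets $P_j$ in $\widetilde S$ for some odd $i$ and even $j$. For large $n$, \eqref{eqexch} then contradicts \eqref{eqB}. This shows c).

It remains to verify e). The function $h(o,\cdot)$ has integral values and is bounded above, so it attains its maximum. By Lemma \ref{lemlimit} it is a pointwise maximum of locally constant functions. It is therefore constant on $J\cap\Xi$ for some non-empty open arc $J$. Let $p$ be an end of a line $\ell$. The pairs $(t^+,t^-)$ with $t\in\Gamma\setminus\{1\}$ are dense in $\partial\Delta\times\partial\Delta$. So there are $t,u\in\Gamma\setminus\{1\}$ with $t^-,u^-\in J$ such that $t^+$ and $u^+$ lie on different sides of $\ell$.

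For large $n$ the points $t^{-n}p$ and $u^{-n}p$ are in $J$, and $\ell$ separates $t^no$ from $u^no$. By \eqref{eqequiv}, near $p$ the function $f_{t^no,u^no}$ then differs from $\beta(t^no,u^no;\cdot)$ by a constant. Hence it jumps by $\pm2w(\ell)$ at $p$, and the sequences $(t^no)$ and $(u^no)$ are as required.
\end{proof}

\section{Optimality of the denominators}\label{secopt}

The example uses that a prescribed homotopy class can force a walk to traverse an edge twice. In effect this halves the capacity of that edge.

\begin{proof}[Proof of Theorem \ref{thmopt}]
We inscribe a square with vertices $v_1,\dotsc,v_4$ in a closed disc, and subdivide the sides $v_1v_2$ and $v_3v_4$ by vertices $u$ and $u'$. Inside the square we attach to $u$ an edge $e$ with a loop at its other end. In the same way we attach to $u'$ an edge $e'$ with a loop, such that the two loops bound disjoint discs. Let $G$ be the resulting graph. We obtain $S$ by removing a small open disc from the inside of each loop. Let $b=v_2v_3$ and $b'=v_4v_1$, and put
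$$c(e)=1,\qquad c(e')=3,\qquad c(b)=c(b')=1.$$
All other edges have capacity $2$.

The face $F$ inside the square and outside the loops is an open disc. Its boundary walk is of the form $A\,b\,A'\,b'$. Here $A$ runs from $v_1$ to $u$, along $e$, around the loop, back along $e$, and on to $v_2$. The walk $A'$ from $v_3$ to $v_4$ is analogous. Let $C_1$ be a path through $F$ from $v_1$ to $v_3$, and let $C_2$ be a path through $F$ from $v_2$ to $v_4$. Then
$$C_1\simeq A\,b\simeq(A'b')^{-1}\qquad\text{and}\qquad C_2\simeq(b'A)^{-1}\simeq b\,A'.$$
For each $i$ we take the first of the two walks once and the second one three times. Then $e$, $b$ and $b'$ are traversed $4$ times, $e'$ is traversed $12$ times, and every other edge at most $6$ times. So there is a $\frac1n$-integral packing whenever $4$ divides $n$. In particular the cut condition holds.

Conversely, consider a $\frac1n$-integral packing. It consists of $2n$ walks. Deleting $e$ and its loop from $G$ leaves a deformation retract of $S$. In a graph, each homotopy class of walks contains a unique reduced walk, and every walk in the class uses all of its edges. Hence a walk of the packing that avoids $e$ uses $e'$ and $b'$ if it belongs to $C_1$, and $e'$ and $b$ if it belongs to $C_2$. Likewise, a walk that avoids $e'$ uses $e$ and $b$ if it belongs to $C_1$, and $e$ and $b'$ if it belongs to $C_2$.

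Each of the walks traverses the bridges $e$ and $e'$ an even number of times. So at most $n/2$ walks use $e$, and at most $3n/2$ use $e'$. Thus at least $n/2$ walks avoid $e'$, and all of these use $e$. It follows that exactly $n/2$ walks avoid $e'$ and that all others avoid $e$. Let $n_i$ be the number of walks for $C_i$ that avoid $e'$. The capacities of $b$ and $b'$ give
$$n_1+(n-n_2)\leq n\qquad\text{and}\qquad(n-n_1)+n_2\leq n.$$
Together with $n_1+n_2=n/2$ this yields $n_1=n_2=n/4$, so $4$ divides $n$.

The doubled data satisfy the cut condition and the parity condition. An integral packing for them would be a half-integral packing for the original data, which we have just excluded.
\end{proof}

\section{Applications}\label{secappl}

We first return to the routing problem, in which one asks for a single walk for each curve and all capacities are $1$. The cut condition does not guarantee edge-disjoint walks. It does, however, bound the congestion independently of the number of holes and of the genus.

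\begin{cor}
Let $\partial S\neq\emptyset$, let all capacities and demands be $1$, and assume the cut condition. Then there are walks $W_1,\dotsc,W_k$ in $G$, with $W_i$ homotopic to $C_i$, which together traverse each edge at most four times. Under the parity condition they can be chosen to traverse each edge at most twice.
\end{cor}
\begin{proof}
Select one walk for each $i$ from the packing given by Theorem \ref{thmmain}.
\end{proof}

Our second application concerns systems of closed curves. Neumann-Coto \cite{NC} studies inequalities between their lengths that hold for all metrics, and obtains such inequalities by cutting and pasting. Mart\'inez-Granado and Thurston \cite{MT} show that an inequality between all intersection numbers implies the corresponding inequality of lengths. On a surface with boundary, Theorem \ref{thmmain} shows that every inequality between intersection numbers comes from cutting and pasting four copies of the larger system.

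\begin{cor}
Let $\partial S\neq\emptyset$. Let $C_1,\dotsc,C_k$ be primitive closed curves, and let $B_1,\dotsc,B_l$ be closed curves in general position in the interior of $S$. Assume that
$$\sum_i\mincr(C_i,D)\leq\sum_j\mincr(B_j,D)$$
for all paths $D$ with end points on $\partial S$. Then the graph $\bigcup_jB_j$ contains four closed walks homotopic to each $C_i$ which altogether traverse each edge at most four times. If $\sum_iC_i$ and $\sum_jB_j$ have the same class in $H_1(S,\mathbb{Z}/2\mathbb{Z})$, then four can be replaced by two.
\end{cor}
\begin{proof}
Let $G=\bigcup_jB_j$, with a vertex at each crossing and on each curve without crossings. Let all capacities and demands be $1$. For a test curve $D$, the number $c(D)$ counts the crossings of $D$ with the $B_j$. Hence the assumption implies the cut condition. Modulo $2$, the numbers $c(D)$ and $d(D)$ are the intersection numbers of $D$ with the two homology classes. If these classes agree, the parity condition holds. Both assertions now follow from Theorem \ref{thmmain}.
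\end{proof}

\end{document}
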